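\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{Sections of cominuscule flag bundles on $\bP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the scheme of sections of any
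$G/P$-bundle on $\bP^1$ with $G/P$ cominuscule. This extends the theorem of
Lin and Lysek on the locally free locus of Quot schemes, which is the case of
Grassmannians. In simply laced types the components are described by one
balancing rule on the root system, and all are generically smooth. For
Lagrangian Grassmannians and odd quadrics there are generically nonreduced
components, and we identify them exactly. We also prove that the sections of a
given degree form a connected scheme for every maximal parabolic subgroup of
every reductive group, and that this fails for complete flags in a vector
bundle of rank eight.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$.
Fix a maximal torus and a Borel subgroup $T\subset B$, with simple roots
$\Delta$. For a cocharacter $\nu$ of $T$, let $E_\nu$ be the $T$-bundle on
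$\bP^1$ for which a character $\chi$ gives the line bundle
$\cO(\langle\chi,\nu\rangle)$. For a $T$-variety $Y$, put
$Y_\nu=E_\nu\times^TY$. Every $G$-bundle on $\bP^1$ is induced from some
$E_\lambda$ with $\lambda$ dominant \cite{Gro,Ram}, and we fix such a
$\lambda$. For a flag variety $X=G/P$, let $\Sec_d(X_\lambda)$ be the scheme of
sections of $X_\lambda\to\bP^1$ of degree $d$. Here the degree records the
degrees of the line bundles attached to characters of $P$. When $X$ is a
Grassmannian, this scheme is the locus $\Quot^\circ$ of locally free quotients
in a Quot scheme of a vector bundle $\cO(\vec e)$.

For $\lambda=0$, the scheme $\Sec_d(X_\lambda)$ is smooth and irreducible when
nonempty \cite{Tho,KP,Per1}. Irreducibility in large degree is known on curves
of any genus \cite{PR,Hol,CCH}. For arbitrary $\lambda$ and $d$, Lin and Lysek
\cite{LL} treated Grassmannians. They indexed the components by what they call
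strongly stable pairs, and showed that the components are generically smooth
and that their union is connected. We extend the classification to all
cominuscule varieties, and connectedness to all $G/P$ of Picard rank one.

\subsection{Components in simply laced types}
Let $G$ be simple, adjoint and simply laced, and let $X$ be cominuscule. Thus
$X$ is a Grassmannian, an even quadric, a spinor variety, $E_6/P_1$ or
$E_7/P_7$. Identify roots with coroots by the invariant form with
$(\alpha,\alpha)=2$. The $T$-fixed points $x_\eta\in X$ are indexed by the
Weyl orbit of a minuscule weight. We have $(\beta,\eta)\in\{0,\pm1\}$ for every
root $\beta$, and the tangent weights at $x_\eta$ are the roots with
$(\beta,\eta)=-1$. Write $\cT$ for vertical tangent bundles, and normalize the
degree of a section $s$ by $\deg s^*\cT_X=hd$, where $h$ is the Coxeter number.

\begin{definition}[Strongly stable pairs]\label{def:ss}
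Given $\eta$, let $\Delta_-,\Delta_0,\Delta_+$ be the sets of simple roots
whose pairing with $\eta$ is $-1,0,1$. Let $\delta\in\Z_{\ge0}^{\Delta_-}$.
Starting from $\lambda$, perform the following step $\delta_\alpha$ times for
each $\alpha\in\Delta_-$: add $\alpha$, then pass to the dominant conjugate for
the root system generated by $\Delta_0$. Call the result
$\nu=\nu(\eta,\delta)$. The pair $(\eta,\delta)$ has \emph{degree}
$|\delta|-(\eta,\lambda)$, and it is \emph{strongly stable} if
\[
(\alpha,\nu)>0\qquad\text{for all }\alpha\in\Delta_+.
\]
\end{definition}

\begin{theorem}\label{thm:ADE}
In any characteristic, the irreducible components of $\Sec_d(X_\lambda)$ are in
bijection with the strongly stable pairs of degree $d$. The component of
$(\eta,\delta)$ is generically smooth of dimension
\[
\sum_{\beta>0,\ (\beta,\eta)=-1}\bigl((\beta,\nu)+1\bigr),
\]
and its general member lies generically in the Schubert cell $Bx_\eta$.
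\end{theorem}

For a Grassmannian, $\eta$ distributes the ordered entries of $\vec e$ between
the kernel and the quotient. One step of Definition~\ref{def:ss} lowers the
largest kernel entry of a block and raises its smallest quotient entry. The
inequalities become those defining strong stability in \cite{LL}, and $\nu$
lists the generic splitting types $(\vec b,\vec a)$ of the kernel and quotient.
So Theorem~\ref{thm:ADE} contains the classification of \cite{LL}.

\begin{example}
Take $X=E_7/P_7$ and $\lambda=a\varpi_7$ with $a\ge1$, so that
$d\in\frac a2+\Z$. Since $(\alpha,\nu)\le(\alpha,\lambda)$ for
$\alpha\in\Delta_+$, only the four weights with $\Delta_+\subset\{\alpha_7\}$
can occur. Their cells have dimensions $0,17,26,27$, and the degrees are
$-\frac{3a}2$, $\delta-\frac a2$, $\delta+\frac a2$, $\delta+\frac{3a}2$. For
the second weight, $a-(\alpha_7,\nu)$ takes the values
$0,1,2,2,2,3,4,4,4,\dots$ as $\delta=0,1,\dots$. For the third it equals
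$\delta$. Hence there are two components when $\frac a2\le d\le\frac{3a}2-2$
for odd $a$, and when $\frac a2\le d\le\frac{3a}2-3$ for even $a$. In all other
degrees there is at most one.
\end{example}

\subsection{Lagrangian Grassmannians and odd quadrics}
These are the remaining cominuscule varieties. For them we assume
$\operatorname{char}k\ne2$.

Let $V$ be a bundle with a symplectic form valued in $\cO(\ell)$, and put
$F^\dagger=F^\vee(\ell)$ for any bundle $F$. Write $V=V_-\oplus V_+$ with
$V_\pm$ Lagrangian and every summand of $V_-$ of degree at most $\ell/2$. Let
$\Lag_d(V)$ parametrize Lagrangian subbundles of degree $d$.

\begin{definition}
A \emph{Lagrangian triple} $(\vec b,\vec a,\epsilon)$ consists of the generic
kernel and quotient types on a component of some $\Quot^\circ(V_-)$, together
with an integer $\epsilon\ge0$. We allow $\vec a$ or $\vec b$ to be empty, and
require $\epsilon=0$ if $\vec b$ is empty. The \emph{degree} of the triple is
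$\deg\vec b-\deg\vec a+\ell\rk\vec a-\epsilon$. If $\vec a$ is nonempty, put
\[
c=\max_ja_j,\qquad \kappa=\sum_i\max(0,\,b_i-c-1).
\]
\end{definition}

The pairs $(\vec b,\vec a)$ occurring here are listed by Theorem~\ref{thm:ADE}.

\begin{theorem}\label{thm:LG}
The irreducible components of $\Lag_d(V)$ are in bijection with the Lagrangian
triples of degree $d$ such that $\vec a$ is empty or
\begin{equation}\label{eq:LG}
\epsilon+2c-\ell<\kappa .
\end{equation}
The component of such a triple has dimension
\[
\hom(\cO(\vec b),\cO(\vec a))+\chi\bigl(\Sym^2(\cO(\vec b)^\vee)(\ell)\bigr)
+(\rk\vec b+1)\epsilon .
\]
It is generically reduced if and only if $\vec a$ is empty or
$\epsilon\le\kappa$.
\end{theorem}

\begin{example}
Let $\ell=0$ and $V_-=\cO(-3)\oplus\cO$. The triple $((0),(-3),\epsilon)$ has
degree $3-\epsilon$ and $\kappa=2$. It gives a component for $\epsilon\le7$,
which is generically nonreduced for $\epsilon\ge3$. The only other components
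have $\vec a$ empty, and there is one for each $d\le-3$. Thus $\Lag_0(V)$ is
irreducible and nowhere reduced.
\end{example}

For odd quadrics, let $V=\bigoplus_{i=-m}^m\cO(e_i)$ with $m\ge2$,
$e_{-i}=-e_i$ and $0=e_0\le e_1\le\dots\le e_m$. Give it the quadratic form
$x_0^2+\sum_{i>0}x_ix_{-i}$. Let $\Iso_d(V)$ parametrize isotropic subbundles
$\cO(-d)\subset V$, and let $\Lambda$ be the locus of those contained in
$\bigoplus_{i>0}\cO(e_i)$. It is open in a projective space. For $d<0$ we have
$\Iso_d(V)=\Lambda$.

\begin{theorem}\label{thm:quadric}
Let $d\ge0$, $j=\#\{i>0:e_i\le d\}$ and $w=\sum_{i=1}^j(d-e_i+1)$. Then
$\Lambda$ is a component of $\Iso_d(V)$ if and only if $w\le d$, and in that
case it is generically nonreduced. All other components have dimension
$\dim\Lambda+w-d$, and they are as follows.
\begin{enumerate}
\item If $j=0$, there are none.
\item If $j=1$, there are $\lfloor(d-e_1)/2\rfloor+1$. Exactly one of them is
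generically reduced if $d-e_1$ is even, and none is if $d-e_1$ is odd.
\item If $j\ge2$, there is one, and it is generically smooth.
\end{enumerate}
\end{theorem}

\subsection{Connectedness}
Now let $G$, $P\supset B$ and the characteristic be arbitrary. Let $\Sigma$ be
the set of simple roots that do not belong to the Levi subgroup of $P$. Let $M$
be the Levi subgroup of $G$ with simple roots $\Sigma$. The orbit $X'=MP/P$ is
the full flag variety of $M$.

\begin{theorem}\label{thm:conn}
The inclusion $\Sec_d(X'_\lambda)\subset\Sec_d(X_\lambda)$ is a bijection on
connected components. If every connected component of the diagram $\Sigma$ has
type $A_1$ or $A_2$, then $\Sec_d(X_\lambda)$ is connected or empty. In
particular this holds whenever $P$ is maximal.
\end{theorem}

Some condition on $P$ is necessary, even in type $A$.

\begin{theorem}\label{thm:disconn}
Let $E=\cO(-11,-8,-4,-1,1,4,8,11)$. The scheme of complete flags of subbundles
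$0=F_0\subset F_1\subset\dots\subset F_8=E$ with
\[
(\deg F_i/F_{i-1})_{i=1}^8=(-3,-10,-2,15,-15,2,10,3)
\]
is nonempty and disconnected.
\end{theorem}

So neither generic smoothness nor connectedness extends from Grassmannians to
all flag varieties. We do not classify the components when $X$ is not
cominuscule, and we do not claim that rank eight is minimal.

Several ingredients come from earlier work. The balancing rule generalizes that
of \cite{LL}. Perrin \cite{Per2} described rational curves on a minuscule
Schubert variety by their multidegrees on the open orbit of its stabilizer, and
we use the same orbit. Translating a curve off a subset of codimension two and
projecting to a Levi orbit is the method of \cite{Per1}. Extra components formed
by curves through the vertex of a cone appear in \cite{Per3}. The description
of Lagrangian subbundles by symmetric principal parts is used in \cite{CCH}.

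\section{Sections Through the Big Cell}

We use the following standard facts \cite[I.2, II.1]{Kol}. If $Y$ is smooth,
the scheme of sections of $Y_\lambda$ has tangent space $H^0(s^*\cT_Y)$ at $s$.
Every component through $s$ has dimension at least $\chi(s^*\cT_Y)$. The scheme
is smooth at $s$ if $H^1(s^*\cT_Y)=0$, and the same holds relative to a base.

Let $\Gamma$ be the group of global sections of the group scheme $B_\lambda$.
As a variety it is the product of $T$ and the spaces
$H^0(\cO(\langle\beta,\lambda\rangle))$ for $\beta>0$. It is irreducible. Since
$\lambda$ is dominant, evaluation at any point maps $\Gamma$ smoothly onto $B$.

\begin{lemma}\label{lem:free}
Let $Y\subset G/P$ be a locally closed irreducible $B$-stable subvariety.
\begin{enumerate}
\item Suppose $Y$ is smooth and a section $s$ of $Y_\lambda$ meets $C_\lambda$,
where $C$ is a $B$-orbit. Then at least $\dim C$ summands of $s^*\cT_Y$ have
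nonnegative degree. If $C$ is open in $Y$, then $s^*\cT_Y$ is globally
generated.
\item Let $Z$ be a smooth irreducible family of sections of $Y_\lambda$. Suppose
that for every $t\in\bP^1$, evaluation at $t$ has differential of rank at least
$\dim Y$ everywhere on $Z$. If $Y'\subset Y$ is closed and $T$-stable of
codimension at least two, then a general member of $Z$ avoids $Y'_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Lie algebra of $\Gamma$ gives global sections of $s^*\cT_Y$. At a point
where $s$ meets $C_\lambda$, they span the tangent space of $C$.

(2) The fibres of $Z\times\bP^1\to Y_\lambda$ have dimension at most
$\dim Z-\dim Y$. So the preimage of $Y'_\lambda$ has dimension less than
$\dim Z$.
\end{proof}

We will also use the following retraction. Let $Q\supset T$ be a parabolic
subgroup with Levi subgroup $M\supset T$, and let $x\in G/P$ be $T$-fixed.
Choose a central cocharacter of $M$ that contracts the unipotent radical of $Q$.
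Its action extends to a $T$-equivariant morphism
\begin{equation}\label{eq:flow}
\bA^1\times Qx\longrightarrow Qx
\end{equation}
which is the identity at $1$ and a retraction $\pi\colon Qx\to Mx$ at $0$. Thus
any section $s$ of $(Qx)_\lambda$ is joined to $\pi s$ by a family over $\bA^1$.

For the rest of this section, let $R=L\ltimes U\supset B$ be a parabolic
subgroup, and let $\alpha_1,\dots,\alpha_r$ be the simple roots of $U$. Assume
that in each root of $U$ their coefficients add up to one. Then the $\alpha_i$
are long and lie in distinct simple factors, and $U$ is $L$-equivariantly
isomorphic to its Lie algebra $\mathfrak u$. Let $X=G/R^-$, with base point
$o$. The complement of the big cell $Uo\cong\mathfrak u$ is the union $D$ of the
divisors $D_i=\overline{Bs_{\alpha_i}o}$.

For $\delta\in\Z_{\ge0}^r$, let $Y_\delta$ be the scheme of sections of
$X_\lambda$ that meet the big cell and have intersection number $\delta_i$ with
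$D_i$. We regard them as rational sections of the vector bundle
$\mathfrak u_\lambda$. Trivialize $E_\lambda$ over $\bA^1$, with coordinate $t$,
and choose root vectors $e_\alpha$.

\begin{proposition}\label{prop:cell}
\leavevmode
\begin{enumerate}
\item The scheme $Y_\delta$ is smooth and irreducible. It contains as a dense
subset the sections
\begin{equation}\label{eq:poles}
f=p(t)+\sum_{j=1}^{|\delta|}\frac{l_j\,e_{\alpha_{i(j)}}}{t-t_j}.
\end{equation}
Here $p\in H^0(\mathfrak u_\lambda)$, $l_j\in L$, the $t_j\in\bA^1$ are
distinct, and $i(j)=i$ for exactly $\delta_i$ indices $j$.
\item A general $s\in Y_\delta$ defines an $R^-$-bundle whose Levi quotient is
induced from $E_\nu$. Here $\nu$ is obtained from $\lambda$ by adding
$\alpha_i^\vee$ and passing to the $L$-dominant conjugate, $\delta_i$ times for
each $i$. The cocharacter $\nu$ is dominant.
\end{enumerate}
\end{proposition}

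\begin{proof}
(1) Smoothness follows from Lemma~\ref{lem:free}(1). Let $X^\circ$ be the union
of $Uo$ and the orbits $Rs_{\alpha_i}o$. It is open, its complement has
codimension at least two, and $D\cap X^\circ$ is smooth. By
Lemma~\ref{lem:free}(2), a general member $s$ of any component of $Y_\delta$
lies in $X^\circ_\lambda$.

The bundle $s^*\cT_X(-\log D)$ is generically generated by the Lie algebra of
$\Gamma$, so its $H^1$ vanishes. Hence $H^0(s^*\cT_X)\to H^0(s^*\cO_D(D))$ is
onto. This means that the map $s\mapsto s^*D\in\Sym^{|\delta|}\bP^1$ is smooth.
So a general $s$ meets $D$ transversally, at points of $\bA^1$.

Let $\alpha=\alpha_i$ and $C_\alpha=\overline{U_\alpha o}\cong\bP^1$. This curve
is transversal to $D_i$ at its point $\infty=s_\alpha o$. The action map
$R\times C_\alpha\to X$ is therefore smooth along $R\times\{\infty\}$, and the
latter is the preimage of $D$. Lifting formal arcs through this map, we see that
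an arc transversal to $Rs_\alpha o$ has the form
\[
u(z)\,l(z)\,x_\alpha(1/z)\,o,\qquad u\in U[[z]],\quad l\in L[[z]],
\]
for a suitable uniformizer $z$. Here $x_\alpha$ is the root homomorphism. As a
map to $\mathfrak u$, this arc has a simple pole with residue in the cone
$Le_\alpha$. Thus a general $s$ has the form \eqref{eq:poles}.

Conversely, \eqref{eq:poles} is regular at infinity because $\lambda$ is
dominant. Near $t_j$ it has the local form above, with $l=l_j$ and $z=t-t_j$.
So \eqref{eq:poles} defines a dominant morphism from an irreducible parameter
space to $Y_\delta$.

(2) A computation in $SL_2$ shows that
$x_\alpha(1/z)x_{-\alpha}(-z)\alpha^\vee(z)^{-1}$ is regular at $z=0$. Hence the
Levi bundle of \eqref{eq:poles} is the modification of $E_\lambda\times^TL$ with
local frame $l_j\,\alpha_{i(j)}^\vee(t-t_j)^{-1}$ at each $t_j$.

Let $B_L$ and $B_L^-$ be the standard and opposite Borel subgroups of $L$. Since
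$\alpha$ is long, $\langle\gamma,\alpha^\vee\rangle\in\{0,-1\}$ for each
positive root $\gamma$ of $L$. So for $l\in L[[z]]$, the coset
$l\,\alpha^\vee(z)^{-1}L[[z]]$ depends only on $l(0)B_L^-$.

Perform the modifications one at a time. Suppose the current bundle is induced
from $E_{\nu'}$ with $\nu'$ dominant for $L$. Its automorphisms act on any fibre
through a group containing $B_L$, and $B_LB_L^-$ is dense in $L$. For general
$l_j$ we may therefore take $l_j=1$, which gives $E_{\nu'+\alpha^\vee}$. This
proves the formula for $\nu$.

Finally, $s^*\cT_X$ is the sum of the $\cO(\langle\beta,\nu\rangle)$ over the
roots $\beta$ of $U$. It is globally generated, so
$\langle\alpha_i,\nu\rangle\ge0$ for all $i$.
\end{proof}

\section{Strongly Stable Pairs}

In this section we prove Theorem~\ref{thm:ADE}, keeping its notation. The
stabilizer $P_\eta$ of $x_\eta$ has the roots with $(\beta,\eta)\ge0$. Its
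unipotent radical acts trivially on $T_{x_\eta}X$.

We first show that the scheme of sections is generically reduced. This is what
allows the dimension of a component to be read off from a tangent space.

\begin{lemma}\label{lem:lines}
At every closed point, $\Sec_d(X_\lambda)$ and its reduced subscheme have the
same tangent space. In particular, every component is generically smooth.
\end{lemma}

\begin{proof}
Fix $\eta$. A section $s$ defines a $P_\eta$-bundle, and its Levi quotient
reduces to $T$. So the $P_\eta$-bundle reduces to $TN$, where $N$ is the
unipotent radical of $P_\eta$. Consequently
$s^*\cT_X=\bigoplus_{(\beta,\eta)=-1}\mathcal L_\beta$ for line bundles
$\mathcal L_\beta$.

Since all roots are long, each curve $C_\beta=\overline{U_\beta x_\eta}$ is a
line in the minimal projective embedding of $X$. A line is determined by a point
and a tangent direction, so $TN$ preserves $C_\beta$. We obtain a ruled surface
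in $X_\lambda$ that contains $s$ with normal bundle $\mathcal L_\beta$. If
$\deg\mathcal L_\beta\ge0$, the scheme of sections of this surface is smooth at
$s$, with tangent space $H^0(\mathcal L_\beta)$. This space is therefore tangent
to the reduced subscheme of $\Sec_d(X_\lambda)$. These spaces span
$H^0(s^*\cT_X)$, which proves the first claim. The second follows because the
reduced subscheme is generically smooth.
\end{proof}

Fix $\eta$, and let $X^\eta=\overline{Bx_\eta}$ be its Schubert variety. Let
$Q\supset B$ be the parabolic subgroup whose Levi subgroup $M$ has simple roots
$\Delta_-\cup\Delta_0$. Put $\Omega=Qx_\eta$. The next lemma is well known; see
\cite[\S2.2]{Per2}.

\begin{lemma}\label{lem:codim}
The orbit $\Omega$ is open in $X^\eta$, and its complement has codimension at
least two.
\end{lemma}

\begin{proof}
No negative root of $M$ pairs to $-1$ with $\eta$. So $\Omega$ and $Bx_\eta$
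have the same dimension, and $\Omega$ is open in $X^\eta$. Let $n_\pm$ count the
positive roots pairing to $\pm1$ with $\eta$. Then $n_++n_-=\dim X$ and
$n_+-n_-=2(\rho,\eta)$, where $\rho$ is the half-sum of the positive roots.
Hence $\dim X^\eta=n_-=\frac12\dim X-(\rho,\eta)$.

A Schubert divisor of $X^\eta$ is indexed by a reflection of $\eta$. By the
dimension formula, this reflection is $\eta+\beta$ with $\beta$ simple and
$(\beta,\eta)=-1$. Its fixed point therefore lies in $Mx_\eta$, and its cell
lies in $\Omega$.
\end{proof}

The stabilizer of $x_\eta$ in $M$ is a parabolic subgroup $R^-$ whose Levi
subgroup $L$ has simple roots $\Delta_0$. Since $(\beta,\eta)\ge-1$ for all
roots, Proposition~\ref{prop:cell} applies to $Mx_\eta=M/R^-$, with
$\{\alpha_1,\dots,\alpha_r\}=\Delta_-$. It produces the cocharacter
$\nu=\nu(\eta,\delta)$, which is dominant for $M$.

Let $Y(\eta,\delta)$ be the scheme of sections $s$ of $\Omega_\lambda$ with
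$\pi s\in Y_\delta$. These sections meet the cell $Bx_\eta$, so
$Y(\eta,\delta)$ is smooth by Lemma~\ref{lem:free}(1). It is connected by
\eqref{eq:flow} and Proposition~\ref{prop:cell}, and hence irreducible.

At a general point $s$ of the subscheme $Y_\delta$ we have
$s^*\cT_X=\bigoplus_{(\beta,\eta)=-1}\cO((\beta,\nu))$, and $s^*\cT_\Omega$ is
the sum over the positive $\beta$. This shows that $Y(\eta,\delta)$ has the
dimension stated in Theorem~\ref{thm:ADE}. Since
$\sum_{(\beta,\eta)=-1}\beta=-h\eta$, its members have degree
$-(\eta,\nu)=|\delta|-(\eta,\lambda)$.

\begin{lemma}\label{lem:normal}
Let $\mathcal N$ be the normal bundle of $\Omega_\lambda$ in $X_\lambda$. For
general $s\in Y(\eta,\delta)$, we have $H^0(s^*\mathcal N)=0$ if and only if
$(\eta,\delta)$ is strongly stable.
\end{lemma}

\begin{proof}
The bundle $\mathcal N$ comes from the $(Q\cap P_\eta)$-module
$\mathfrak g/(\mathfrak q+\mathfrak p_\eta)$. Its weights are the $-\beta$ with
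$\beta>0$ and $(\beta,\eta)=1$. Filter it by the sum of the coefficients of
$\beta$ on $\Delta_+$. The radical of $Q$ lowers this sum. The radical of $R^-$
lies in that of $P_\eta$, so it acts trivially. The graded pieces are therefore
$L$-modules.

The section $\pi s$ is general in $Y_\delta$. Hence $s^*\mathcal N$ has a
filtration with associated graded bundle $\bigoplus_\beta\cO(-(\beta,\nu))$. The
part where the coefficient sum is one is a subbundle of $s^*\mathcal N$.

This subbundle contains $\cO(-(\alpha,\nu))$ for each $\alpha\in\Delta_+$. So
the vanishing of $H^0$ implies strong stability. Conversely, every $\beta$ above
involves a root of $\Delta_+$, and $\nu$ is dominant for $M$. Strong stability
therefore gives $(\beta,\nu)>0$ for all of them, and $H^0$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
Suppose $(\eta,\delta)$ is strongly stable. By Lemma~\ref{lem:normal}, the smooth
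scheme $Y(\eta,\delta)$ has the same tangent space as $\Sec_d(X_\lambda)$ at a
general point. So its closure is a generically smooth component. The sets
$Y(\eta,\delta)$ are disjoint and locally closed, so these components are
distinct.

Conversely, let $Z$ be a component. There is an $\eta$ such that all members of
$Z$ lie in $X^\eta_\lambda$ and a general one meets the cell $Bx_\eta$. By
Lemma~\ref{lem:lines}, at all points $s$ of a dense open subset of $Z$ the
variety $Z$ is smooth with tangent space $H^0(s^*\cT_X)$. The rank of evaluation
at any $t$ is then the number of nonnegative summands of $s^*\cT_X$. This is at
least $\dim X^\eta$ by Lemma~\ref{lem:free}(1).

Lemmas~\ref{lem:free}(2) and~\ref{lem:codim} now show that a general $s\in Z$
lies in $\Omega_\lambda$. Thus $Z$ is the closure of some $Y(\eta,\delta)$, and
$H^0(s^*\cT_\Omega)=H^0(s^*\cT_X)$ for general $s$. As $H^1(s^*\cT_\Omega)=0$,
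we get $H^0(s^*\mathcal N)=0$. The pair is strongly stable by
Lemma~\ref{lem:normal}.
\end{proof}

\section{Lagrangian Subbundles and Isotropic Lines}

Throughout this section $\operatorname{char}k\ne2$.

\subsection{The family of a Lagrangian triple}
Let $S\subset V$ be a Lagrangian subbundle. Put $S_+=S\cap V_+$, let
$K\subset V_-$ be the annihilator of $S_+$, and let $A=V_-/K$. Then
$S_+=A^\dagger$. Projection to $V_-$ identifies $S_-=S/S_+$ with a subsheaf of
$K$ of finite colength $\epsilon$. In particular
$\deg S=\deg K-\deg A+\ell\rk A-\epsilon$.

We have $S_+^\perp/S_+=K\oplus K^\dagger$. So the Lagrangians with a given $K$
correspond to the Lagrangians in $K\oplus K^\dagger$ that are generically
transverse to $K^\dagger$. These are the graphs of rational symmetric maps
$f\colon K\dashrightarrow K^\dagger$.

All summands of $K$ have degree at most $\ell/2$, so
Proposition~\ref{prop:cell} applies to the symplectic similitude bundle
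$K\oplus K^\dagger$. For fixed $K$ and $\epsilon$, the maps $f$ form a smooth
irreducible variety of dimension $\chi(\Sym^2(S_-^\vee)(\ell))$. A general one is
\begin{equation}\label{eq:sym}
f=p+\sum_{j=1}^{\epsilon}\frac{u_j\otimes u_j}{r_j\,(t-t_j)},
\qquad 0\ne u_j\in K^\vee|_{t_j},\quad r_j\in k^*,
\end{equation}
with $p$ regular on $\bA^1$. For such an $f$, the sheaf $S_-$ consists of the
sections $v$ of $K$ with $u_j(v(t_j))=0$ for all $j$. It does not depend on the
$r_j$.

Since the relevant $H^1$ vanishes, these varieties form a smooth family over
$\Quot^\circ(V_-)$. The part over a component of $\Quot^\circ(V_-)$ is
irreducible and maps injectively to $\Lag_d(V)$. Call its image
$Y=Y(\vec b,\vec a,\epsilon)$. The components of $\Quot^\circ(V_-)$ are
generically smooth by Theorem~\ref{thm:ADE}, so for general $S\in Y$ we have
\begin{equation}\label{eq:dimY}
\dim Y=\hom(K,A)+\chi\bigl(\Sym^2(S_-^\vee)(\ell)\bigr).
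\end{equation}
This is the dimension stated in Theorem~\ref{thm:LG}.

Finitely many of the sets $Y$ cover $\Lag_d(V)$, and their generic points are
distinct. It remains to decide which of their closures are components, and which
of those are generically reduced. If $\vec a$ is empty, $Y$ is open and smooth.
From now on $\vec a$ is nonempty. Note that $\kappa=h^1(K^\vee(c))$ for general
$S\in Y$.

\begin{lemma}\label{lem:nec}
If $\overline Y$ is a component, then \eqref{eq:LG} holds.
\end{lemma}

\begin{proof}
Take a general $S\in Y$, so that all nearby Lagrangians lie in $Y$. Choose a
summand $\cO(c)$ of $A$, and let $V'\subset V_-$ be its preimage. Put
$I=(V_-/V')^\dagger\subset S_+$. The Lagrangians containing $I$ correspond to
the Lagrangians in $I^\perp/I=V'\oplus V'^\dagger$.

Those near $S$ lie in $Y$. So each is given by a line bundle quotient of $V'$ of
degree $c$, together with a map $f$ of colength $\epsilon$. They form a family
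of dimension at most
\[
\hom(V',\cO(c))-1+\chi\bigl(\Sym^2(S_-^\vee)(\ell)\bigr)
\le\hom(K,\cO(c))+\chi\bigl(\Sym^2(S_-^\vee)(\ell)\bigr).
\]
On the other hand, $S/I$ is an extension of $S_-$ by $\cO(\ell-c)$. Deformation
theory bounds the same dimension from below by
\[
\chi\bigl(\Sym^2((S/I)^\vee)(\ell)\bigr)
=\chi\bigl(\Sym^2(S_-^\vee)(\ell)\bigr)+\chi(S_-^\vee(c))+2c-\ell+1 .
\]
Since $\chi(S_-^\vee(c))=\hom(K,\cO(c))-\kappa+\epsilon$, comparing the two
bounds gives $\epsilon-\kappa+2c-\ell+1\le0$.
\end{proof}

\subsection{The quadratic obstruction}
For the converse, we bound the tangent cone of $\Lag_d(V)$ at a general point
of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:LG}]
Assume \eqref{eq:LG}. If $2c\ge\ell$, then all $b_i\le c$, so $\kappa=0$ and
\eqref{eq:LG} fails. Thus $2c<\ell$. Put $g=\ell-2c-1=h^1(\cO(2c-\ell))$, so
that \eqref{eq:LG} reads $\epsilon-\kappa\le g$. Let $S\in Y$ be general, given
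by \eqref{eq:sym}.

\emph{Step 1: the tangent space.} The tangent space $\mathbb T$ at $S$ consists
of the symmetric maps $\xi\colon S\to S^\dagger$. The bundle
$\Sym^2(S^\vee)(\ell)$ has a filtration with graded pieces
\[
\Sym^2(S_-^\vee)(\ell),\qquad S_-^\vee\otimes A,\qquad(\Sym^2A)(-\ell).
\]
The first has no $H^1$ and the last has no $H^0$. We obtain an exact sequence
\[
0\to H^0\bigl(\Sym^2(S_-^\vee)(\ell)\bigr)\to\mathbb T
\xrightarrow{\ \xi\mapsto\bar\xi\ }\Hom(S_-,A)\to0 .
\]
Let $\mathbb T_0$ be the preimage of $\Hom(K,A)$. By \eqref{eq:dimY},
$\dim\mathbb T_0=\dim Y$. Because $A^\vee(c)$ is globally generated, $\xi$ lies
in $\mathbb T_0$ if and only if $\phi\bar\xi$ extends to $K$ for every
$\phi\colon A\to\cO(c)$.

A map $y\colon S_-\to\cO(c)$ is a rational section of $K^\vee(c)$ with principal
parts $y_ju_j/(t-t_j)$, where $y_j\in k$. It extends to $K$ exactly when all
$y_j$ vanish. The vectors $(y_j)$ that occur form the space
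\[
\mathcal R=\ker\bigl(k^\epsilon\to H^1(K^\vee(c))\bigr).
\]
The classes of all simple principal parts span $H^1(K^\vee(c))$, and the pairs
$(t_j,u_j)$ vary in an irreducible family. General such classes therefore have
maximal rank, and
\[
\dim\mathcal R=\max(0,\epsilon-\kappa)\le g .
\]
In particular, $\mathbb T=\mathbb T_0$ if and only if $\epsilon\le\kappa$.

\emph{Step 2: equations for the tangent cone.} Let
$\theta\in\Ext^1(S^\dagger,S)$ be the class of $V$. Choose splittings on an
affine cover of $\bP^1$, differing by a cocycle $\theta_{ii'}$. An arc in
$\Lag_d(V)$ through $S$, with parameter $\tau$, is locally the graph of maps
$\xi_i(\tau)\colon S\to S^\dagger$ satisfying
\[
\xi_{i'}=\xi_i(1+\theta_{ii'}\xi_i)^{-1}.
\]
Suppose its leading term is $\tau^a\xi$. Comparing coefficients of $\tau^{2a}$
shows that $\xi\theta\xi$ is a coboundary. Every point of the projectivized
tangent cone is the leading term of an arc, as one sees by taking a curve through
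that point in the blow-up at $S$. So $\xi\theta\xi=0$ at all points of the
tangent cone.

Compose on the left with $S^\dagger\to A\xrightarrow{\phi}\cO(c)$, and on the
right with its transpose. For $y=\phi\bar\xi$ this gives
$y\theta y^\dagger=0$ in $H^1(\cO(2c-\ell))$. As $y$ factors through $S_-$, we
may compute this class using the extension
\[
0\to S_-\to K\oplus K^\dagger\to S_-^\dagger\to0 ,
\]
whose surjection is $(v,v')\mapsto v'-f(v)$, up to sign.

Away from the $t_j$, the section $y$ lifts to $(0,y)$. Near $t_j$ it lifts to
$(v_j,y+f(v_j))$, where $v_j$ is a local section of $K$ with
$u_j(v_j(t_j))=-r_jy_j$. The two lifts differ by $v_j$, viewed as a rational
section of $S_-$. The principal part of $y(v_j)$ is $-r_jy_j^2/(t-t_j)$. Hence
on the tangent cone
\begin{equation}\label{eq:obs}
\sum_{j=1}^\epsilon r_j\,y_j^2\,[t_j]=0\quad\text{in }H^1(\cO(2c-\ell)),
\end{equation}
where $[t_j]$ is the class of $1/(t-t_j)$.

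\emph{Step 3: the equations have only the trivial solution.} By Serre duality,
$[t_j]$ is evaluation at $t_j$ on polynomials of degree less than $g$. So any
$g$ or fewer of these classes are linearly independent.

Let $0\ne(y_j)\in\mathcal R$. If at most $g$ of its coordinates are nonzero,
then \eqref{eq:obs} fails for every $(r_j)\in(k^*)^\epsilon$. Otherwise
\eqref{eq:obs} imposes $g$ independent linear conditions on $(r_j)$. The space
$\mathcal R$ does not depend on $(r_j)$, and $\dim\bP(\mathcal R)<g$. Thus for
general $(r_j)$ there is no nonzero solution in $\mathcal R$.

It follows that the tangent cone is supported in $\mathbb T_0$. The local
dimension of $\Lag_d(V)$ at $S$ is then at most $\dim Y$, so $\overline Y$ is a
component. It is generically reduced exactly when $\mathbb T=\mathbb T_0$, that
is, when $\epsilon\le\kappa$. Together with Lemma~\ref{lem:nec}, this proves the
theorem.
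\end{proof}

\subsection{Odd quadrics}
\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
A point of $\Iso_d(V)$ is, up to a scalar, a tuple of binary forms $x_i$ of
degrees $d+e_i$ with no common zero that satisfies
\[
x_0^2+\sum_{i=1}^jx_ix_{-i}=0 .
\]
The forms $x_{-i}$ with $i>j$ vanish for degree reasons. There are $2d+1$
equations, so every component has dimension at least $\dim\Lambda+w-d$.

For $1\le i\le j$, let $Z_i$ be the locus where $x_{-i}\ne0$ and $x_{-i'}=0$ for
all $i'>i$. Then $\Iso_d(V)$ is the disjoint union of $\Lambda$ and the $Z_i$,
and $Z_j$ is open. Put $w_i=\sum_{i'=1}^i(d-e_{i'}+1)$. We claim that $Z_i$ has
pure dimension $\dim\Lambda+w_i-d$, which is its expected dimension.

For $i=1$, unique factorization gives
$(x_{-1},x_0,x_1)=(\varphi u^2,\varphi uv,-\varphi v^2)$, where
\[
\deg u=a,\qquad\deg v=a+e_1,\qquad\deg\varphi=d-e_1-2a,\qquad
0\le a\le(d-e_1)/2 .
\]
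Each $a$ gives an irreducible family of triples of the expected dimension $d+2$.
The degree of the greatest common divisor distinguishes the general members of
these families. The form $x_m$ is unconstrained, so a general tuple has no common
zero. This proves the claim for $i=1$ and counts the components of $Z_1$.

For $i\ge2$, fix $x_{-i}$, with divisor $D$. The equation says that a
nondegenerate quadratic form $q'$ in the $N=2i-1\ge3$ variables
$x_{1-i},\dots,x_{i-1}$ vanishes on $D$, and it then determines $x_i$. These $N$
forms have degree at least $\deg D$, so their restrictions to $D$ are arbitrary.
The set of solutions is thus an affine space times a product of schemes
\[
J_n=\{x\in(k[z]/z^n)^N:q'(x)=0\}.
\]
The locus $x(0)\ne0$ in $J_n$ is irreducible of dimension $n(N-1)$. Its
complement is a point if $n=1$ and is $J_{n-2}\times\bA^N$ if $n\ge2$. By
induction the complement has smaller dimension. As $J_n$ is cut out by $n$
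equations, it is irreducible of dimension $n(N-1)$.

So all fibres over the space of nonzero $x_{-i}$ are irreducible of the expected
dimension. Every component of the total space has at least the expected
dimension, so the total space is irreducible. For a general member, $D$ is
reduced and $x_{-i},\dots,x_i$ have no common zero. This proves the claim, and
shows that $Z_i$ is irreducible for $i\ge2$.

The loci $Z_i$ with $i<j$ are too small to contain a dense subset of a
component. The same is true of $\Lambda$ if $w>d$. If $w\le d$, then $\Lambda$
has dimension at least that of every $Z_i$, so it is a component. It is then
generically nonreduced, because every first-order variation of $x_0$ along
$\Lambda$ satisfies the equation.

Finally, $Z_j$ has the expected dimension. It is therefore smooth exactly where
the differential of the equation surjects onto the forms of degree $2d$. For
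this it is necessary that $x_{-j},\dots,x_j$ have no common zero. It is also
sufficient. Varying $x_j$ gives all multiples of $x_{-j}$, and varying the other
coordinates then surjects onto the functions on the divisor of $x_{-j}$. The
condition holds generically if $j\ge2$. If $j=1$, it holds generically exactly
on the component with $\deg\varphi=0$.
\end{proof}

\section{Connectedness}

\subsection{Reduction to a full flag variety}
\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $Q^-$ be the parabolic subgroup containing $B^-$ with Levi subgroup $M$, and
let $\Omega^-=Q^-P/P$. This open set contains the cells $B^-P/P$ and
$B^-s_\alpha P/P$ for $\alpha\in\Sigma$. These are all the $B^-$-orbits of
codimension at most one. So $W=X\setminus\Omega^-$ has codimension at least two.

For any $B$-orbit $C\subset X$, the action map $B^-\times C\to X$ is smooth,
since $\mathfrak b+\mathfrak b^-=\mathfrak g$. The preimage of $W$ is
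$B^-\times(C\cap W)$. Hence $C\cap W$ is empty or has codimension at least two
in $C$.

Let $s$ be a section. For each $t$, the group $\Gamma$ acts transitively on the
$B$-orbit of $s(t)$. So the $\gamma\in\Gamma$ with $\gamma s(t)\in W_\lambda$
form a set of codimension at least two. Letting $t$ vary, we find that
\[
\Gamma_s=\{\gamma\in\Gamma:\gamma s\text{ lies in }\Omega^-_\lambda\}
\]
is a nonempty open subset of $\Gamma$. For $\gamma\in\Gamma_s$, the section $s$
is joined to $\gamma s$ through $\Gamma$, and then to
$\pi(\gamma s)\in\Sec_d(X'_\lambda)$ by \eqref{eq:flow}. This proves
surjectivity on connected components.

Since $\Gamma_s$ is irreducible, the connected component of $\pi(\gamma s)$ in
$\Sec_d(X'_\lambda)$ does not depend on $\gamma\in\Gamma_s$. It is a locally
constant function of $s$, because the condition $\gamma\in\Gamma_s$ is open in
$s$. If $s$ lies in $X'_\lambda$, we may take $\gamma=1$. This proves
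injectivity.

The restriction $\operatorname{Pic}X\to\operatorname{Pic}X'$ is an isomorphism,
so $d$ fixes the degree in each factor of $X'$. It remains to treat the factors
of types $A_1$ and $A_2$. In type $A_1$ we have the line subbundles of a given
degree in a vector bundle. They form an open subset of a projective space.

In type $A_2$ we have flags $F_1\subset F_2\subset E$ in a bundle of rank three,
with $\deg F_1$, $c=\deg F_2/F_1$ and $a=\deg E/F_2$ fixed. If $c\le a$, then
$\Ext^1(F_2/F_1,E/F_2)=0$. The projection to the irreducible space of all $F_1$
is then smooth, and its fibres are open in projective spaces. If $c>a$, then
$E/F_1\cong\cO(c)\oplus\cO(a)$, and $F_2/F_1$ is the first summand. The flags
are then the image of the open set of surjections in
$\Hom(E,\cO(c)\oplus\cO(a))$. In both cases the space is irreducible or empty.
\end{proof}

\subsection{A disconnected space of flags}
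\begin{proof}[Proof of Theorem~\ref{thm:disconn}]
Write $\mu=(-3,-10,-2,15,-15,2,10,3)$, and let $E_{\ge c}$ be the sum of the
summands of $E$ of degree at least $c$. A flag $F_\bullet$ determines an
ordering $(v_1,\dots,v_8)$ of the degrees of the summands of $E$, by the rule
\[
\rk(F_i\cap E_{\ge c})=\#\{i'\le i:v_{i'}\ge c\}.
\]
Filter $F_i$ by the $E_{\ge c}$. The nonzero graded pieces inject into the
$\cO(v_{i'})$ with $i'\le i$. Similarly, filter $E_{\ge c}$ by the $F_i$. The
nonzero graded pieces inject into the $\cO(\mu_i)$ with $v_i\ge c$. Taking
degrees gives
\[
\text{(I)}\quad\sum_{i'\le i}\mu_{i'}\le\sum_{i'\le i}v_{i'},
\qquad\qquad
\text{(II)}\quad\sum_{i:\,v_i\ge c}v_i\le\sum_{i:\,v_i\ge c}\mu_i .
\]
Both $\mu$ and $v$ sum to zero, so (II) is equivalent to
$\sum_{v_i<c}\mu_i\le\sum_{v_i<c}v_i$.

Apply (II) to the largest and the two largest values. This forces $v_4=11$ and
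$v_7=8$. Its equivalent form forces $v_5=-11$ and $v_2=-8$. The values
$\pm1,\pm4$ thus occupy the positions $1,3,6,8$.

Applied to the three largest and the three smallest values, (II) gives
$v_1\ne4$ and $v_8\ne-4$. Inequality (I) for $i=1$ and $i=7$ gives $v_1\ge-3$
and $v_8\le3$. Hence $\{v_1,v_8\}=\{\pm1\}$ and $\{v_3,v_6\}=\{\pm4\}$.

If $(v_1,v_3)=(1,4)$, then (II) for $c=1$ reads $24\le20$. If
$(v_1,v_3)=(-1,-4)$, then (I) for $i=4$ reads $0\le-2$. So $(v_1,v_3)$ is
$(1,-4)$ or $(-1,4)$. The space of flags is therefore the disjoint union of the
two closed subsets
\[
\mathcal Z_1=\{F_1\subset E_{\ge1}\},\qquad
\mathcal Z_2=\{\rk(F_3\cap E_{\ge4})\ge1\}.
\]

To see that both are nonempty, we interleave filtrations on direct summands of
$E$. If $b\le e\le e'$, a pair of coprime forms gives a subbundle
$\cO(b)\subset\cO(e,e')$ with quotient $\cO(e+e'-b)$. In this way the summands
\[
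\cO(1,11),\qquad\cO(-8,-4),\qquad\cO(-11,-1),\qquad\cO(4,8)
\]
have filtrations with quotients of degrees $(\mu_1,\mu_4)$, $(\mu_2,\mu_3)$,
$(\mu_5,\mu_8)$ and $(\mu_6,\mu_7)$, respectively. Interleaving them gives a
point of $\mathcal Z_1$.

For $\mathcal Z_2$, filter $\cO(-1,1)$ with quotient degrees $(\mu_1,\mu_8)$. In
homogeneous coordinates $x,y$, the map
\[
\begin{pmatrix}y^{11}&0&x^4\\ x^6&y^2&0\end{pmatrix}
\colon\ \cO(4)\oplus\cO(8)\oplus\cO(11)\longrightarrow\cO(15)\oplus\cO(10)
\]
has maximal minors $y^{13}$ and $-x^{10}$. It is therefore surjective, with
kernel $\cO(-2)$. This filters $\cO(4,8,11)$ with quotient degrees
$(\mu_3,\mu_4,\mu_7)$. The dual sequence filters $\cO(-11,-8,-4)$ with quotient
degrees $(\mu_2,\mu_5,\mu_6)$. Interleaving the three filtrations gives a flag
in which $F_3$ contains $\cO(-2)\subset E_{\ge4}$. This is a point of
$\mathcal Z_2$.
\end{proof}

\end{document}
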